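\documentclass[aps,12pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount

\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\left<}
\newcommand{\ra}{\right>}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{{\cal K}}
\newcommand{\PW}{{\cal P}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Lifshitz tails in any dimension and exact radial duality with a finite cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorsky, Nechaev and Valov proposed a holographic description of the Lifshitz tail of a one-dimensional disordered system by disorder-free paths in a plane with a radial cutoff, and supported it by matching exponents. We prove an exact duality of this kind in every dimension $D$. For any stationary ergodic potential with finite exponential moments, the averaged partition function equals, at all inverse temperatures $\beta$, a sum over directed loops in the plane of Euclidean time and one radial coordinate, in a unique non-random potential $U(r)$. The Lifshitz tail fixes the behavior of the bulk at large $r$, constants included, and can be recovered from it. For Poisson disorder $U$ decays on average as $g_D r^{-2/(D+1)}$ with an explicit $g_D$. The loops reach a depth of order $\beta^{(D+1)/(D+2)}$ and have a free energy of order $\beta^{D/(D+2)}$; at $D=1$ these are the Kardar-Parisi-Zhang exponents. Equivalently, Poisson disorder is replaced exactly by the curvature of a rotationally symmetric manifold of dimension $D+2$.
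\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Near the edge of its spectrum, a random Schr\"odinger operator has very few states, because each of them needs a rare configuration of the potential \cite{lifshitz}. The integrated density of states, $N(E)$, then has a Lifshitz tail (LT). For repulsive Poisson impurities in $D$ dimensions,
\be
\ln N(E)\sim -c_D E^{-D/2},\qquad E\to 0^+,
\label{tailP}
\ee
and the averaged partition function decays as $\exp(-{\rm const}\,\beta^{D/(D+2)})$ \cite{dv,nakao,pastur}. For Gaussian disorder the tail extends to $E\to-\infty$, with $-\ln N\propto|E|^{3/2}$ for white noise in $D=1$ and $-\ln N\propto E^2$ for a smooth field in any $D$.

Gorsky, Nechaev and Valov \cite{gnv} conjectured that in $D=1$ these tails can be obtained from paths in the plane $(t_E,r)$ of Euclidean time and a radial coordinate. They used the polymer form of Jackiw-Teitelboim (JT) gravity at finite cutoff, in which a loop is weighted by the area it encloses \cite{ks,yang,sy}. For white noise they noticed the exponent $3/2$ in the JT density of Stanford and Yang \cite{sy}. For Poisson disorder they argued that paths stretched around a disc have Kardar-Parisi-Zhang (KPZ) scaling and the free energy $\beta^{1/3}$. They expected the reduction to the $(t_E,r)$ plane to fail for $D>1$, and left that case open.

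The fluctuations of such stretched paths are studied in \cite{fs,vsn}. Their relation to trapping was developed by Polovnikov, Nechaev and Grosberg \cite{png}, and in hyperbolic geometry by Fedotov and Nechaev \cite{fn}. These works compare scaling forms with the one-dimensional tail. Since the disc radius grows with $\beta$, the stretched ensemble uses a different Hamiltonian at each temperature.

There is also an older exact result. For one-dimensional noise with independent increments, $N(E)$ is determined by a non-random second-order equation, as shown by Frisch and Lloyd, Halperin, and Kotani \cite{fl,halperin,kotani}; see also \cite{gtt}. That derivation uses the Markov property of the Riccati variable, which is lost for general correlated noise and for $D>1$.

This leaves three questions:
\begin{itemize}
\item Is there a temperature-independent radial problem that reproduces the disorder average exactly?
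\item Is one radial coordinate enough when $D>1$?
\item Which property of the bulk encodes the exponent and the constant of the LT?
\end{itemize}
We answer the first two affirmatively in Theorem \ref{t1}, and the third in Theorems \ref{t2} and \ref{t3}. The starting point is to take $N(E)$ itself, and not its derivative, as the spectral density of the bulk. This function is monotone, and that supplies the regularity which is hard to obtain for the density of states.

The tools are classical. We use the Gel'fand-Levitan method \cite{gl,cs} and the comparison of Christoffel functions, borrowed from the theory of orthogonal polynomials with exponential weights \cite{ll}. The direct problem, from a monotone potential to the edge of its spectral density, is known; see Kreimer, Last and Simon \cite{kls}. We need the inverse direction, with no monotonicity assumption on the potential. To our knowledge the duality and its asymptotics are new for $D>1$.

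Section II states the three theorems. Sections III and IV apply them to Gaussian and Poisson disorder and connect them with JT gravity. The Discussion lists the limits of the result. The proofs are in the Appendices.

\section{From disorder to a radial problem}

\subsection{Disorder average: Setting and known tails}

Let $H=-\Delta+V(x)$ in $\mathbb R^D$, where $V$ is a measurable stationary ergodic field with
\be
\la e^{t|V(0)|}\ra<\infty\qquad\mbox{for all } t>0 .
\label{mom}
\ee
Put $\nu=D/2$, and let $\omega_D$ be the volume of the unit ball. We write $\mathbb E_d$ for the average over Brownian bridges $X(t)$ in $\mathbb R^d$, with generator $\Delta$ and $X(0)=X(\beta)=0$. The averaged partition function per unit volume is \cite{pf}
\be
Z(\beta)=(4\pi\beta)^{-\nu}\la \mathbb E_D\, e^{-\int_0^\beta V(X(t))dt}\ra
=\beta\int e^{-\beta E}N(E)\,dE .
\label{Z}
\ee
It is finite by Jensen's inequality. Without disorder, $N$ equals $N_0(E)=E_+^\nu/[(4\pi)^\nu\Gamma(\nu+1)]$.

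Two known results serve as input \cite{dv,nakao,pastur,pf}. First, let $V=\sum_i u(x-x_i)$, with Poisson points $x_i$ of density $n$ and a continuous compactly supported $u\ge0$, $u\not\equiv0$. Then \eq{tailP} holds with
\be
c_D=n\,\omega_D\, j^D ,
\label{cD}
\ee
where $j$ is the first positive zero of the Bessel function $J_{\nu-1}$. Second, let $V$ be a centered Gaussian field with a smooth decaying covariance and variance $C_0$. Then
\be
\ln N(E)\sim -E^2/2C_0,\qquad E\to-\infty .
\label{tailG}
\ee
Both models satisfy \eq{mom}.

\subsection{Loops in the $(t_E,r)$ plane: Exact duality}

Let $r(t)=|X(t)|$, where $X$ is now a bridge in dimension $D+2$. Its graph is a directed loop in the half-plane $r>0$, pinned to the wall $r=0$. With an added potential $U$, its action is
\be
\int_0^\beta\left(\frac{\dot r^2}{4}+\frac{D^2-1}{4r^2}+U(r)\right)dt .
\ee
The partition function of loops that stay below a cutoff $R$ is
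\be
Z_R(\beta)=(4\pi\beta)^{-\nu}\,\mathbb E_{D+2}\left[e^{-\int_0^\beta U(r(t))dt};\ \max_t r(t)<R\right].
\label{ZR}
\ee
The radial Hamiltonian and its regular solution are defined by
\be
L=-\frac{d^2}{dr^2}+\frac{D^2-1}{4r^2}+U(r),\qquad L\varphi=E\varphi,\qquad
\varphi(r,E)\sim\sqrt{\frac{\omega_D}{2}}\;r^{\nu+1/2}\quad(r\to0).
\ee
Let $\varphi_0$ be the solution for $U=0$. We call $\mu$ a spectral measure of $L$ if $\int|\hat u|^2d\mu=\int|u|^2dr$ for all compactly supported $u\in L^2$, where $\hat u(E)=\int u(r)\varphi(r,E)dr$.

\begin{theorem}\label{t1}
Assume \eq{mom}. There is exactly one real $U\in L^2_{\rm loc}[0,\infty)$ such that
\be
\la \mathbb E_D\, e^{-\int_0^\beta V(X(t))dt}\ra=\mathbb E_{D+2}\,e^{-\int_0^\beta U(r(t))dt}
\qquad\mbox{for all }\beta>0 .
\label{dual}
\ee
The measure $N(E)dE$ is a spectral measure of $L$, and
\be
U(R)=-2\frac{d^2}{dR^2}\ln\det(1+\Omega)\big|_{L^2(0,R)},\quad
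\Omega(r,t)=\int\varphi_0(r,E)\varphi_0(t,E)\,[N(E)-N_0(E)]\,dE .
\label{det}
\ee
\end{theorem}

The proof is in Appendix \ref{appA}. The shift from $D$ to $D+2$ has a simple origin. The Laplace transform of $N$ is $Z/\beta$, and dividing the free kernel $(4\pi\beta)^{-D/2}$ by $4\pi\beta$ adds two dimensions.

The last term of the action can be written as in the polymer form of JT gravity. For differentiable $U$, the quantity $\int[U(0)-U(r(t))]dt$ is the flux of the field, or pressure,
\be
p(r)=-U'(r)
\label{pressure}
\ee
through the region between the loop and the wall.

\subsection{Bulk at large radius: Reconstruction from the tail}

We compare $U$ with a power $g r^s$ of one of two types:
\begin{itemize}
\item type P: $-1\le s<0$ and $g>0$, with the spectral edge at $E=0$;
\item type G: $0<s<2$ and $g<0$, with the spectral edge at $E=-\infty$.
\end{itemize}
Define the tunnelling actions
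\be
A_g(R,E)=2\int_0^R\sqrt{(gr^s-E)_+}\;dr,\qquad
S_g(E)=A_g(\infty,E)=C_s\,|g|^{-1/s}|E|^{\frac12+\frac1s}.
\label{action}
\ee
The last expression holds for $E$ of the same sign as $g$, with
\be
C_s=\sqrt\pi\,\frac{\Gamma(-\frac1s-\frac12)}{\Gamma(-\frac1s)}\quad(s<0),\qquad
C_s=\sqrt\pi\,\frac{\Gamma(\frac1s+1)}{\Gamma(\frac1s+\frac32)}\quad(s>0).
\ee
Our hypothesis is
\be
\ln N(E)\sim-S_g(E)\qquad\mbox{as $E$ decreases to the edge}.
\label{T}
\ee
For type P it implies $N(E)=0$ for $E\le0$. A suitable pair $(s,g)$ exists for every tail $\exp(-cE^{-\gamma})$ with $\gamma\ge\frac12$, and for every tail $\exp(-c|E|^{\gamma})$ with $\gamma>1$.

Two quantities describe the bulk cut off at $R$. One is the lowest eigenvalue, $E_0(R)$, of $L$ on $(0,R)$ with the Dirichlet condition at $R$. The other is the inverse Christoffel function
\be
\K_R(E)=\int_0^R\varphi(r,E)^2dr .
\ee

\begin{theorem}\label{t2}
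Assume \eq{mom} and \eq{T}. Then, as $R\to\infty$,
\begin{align}
&\int_0^R(R-r)\,U(r)\,dr\sim g\int_1^R(R-r)\,r^s\,dr, \label{a}\\
&\ln\K_R(yR^s)=R^{1+s/2}\,[A_g(1,y)+o(1)], \label{b}\\
&E_0(R)\sim gR^s . \label{c}
\end{align}
Equation \eq{b} holds locally uniformly in $y\in\mathbb R$ for type P, and in $y<0$ for type G.
\end{theorem}

For $s>-1$, replacing $R$ by $xR$ in \eq{a} and differentiating twice in $x$ shows that $R^{-s}U(Rx)\to gx^s$ as distributions on $x>0$. When we say that $U$ behaves as $gr^s$ \emph{on average}, we mean \eq{a}.

The proof, given in Appendix \ref{appB}, rests on one fact. The function $\K_R$ solves an extremal problem over a space of entire functions that does not depend on $U$. Hence an inequality between two spectral densities gives the opposite inequality between their functions $\K_R$. We can therefore enclose the unknown bulk between two explicit ones.

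\subsection{Finite cutoff: Free energy and depth of loops}

Introduce the scales and the function
\be
\lambda=\beta^{\frac{2}{2-s}},\qquad \Lambda=\beta^{\frac{2+s}{2-s}},\qquad
f(x)=g\,x^s+C_s\sqrt{|g|}\;x^{1+s/2}.
\ee
The function $f$ decreases up to the point
\be
x_*=\left(\frac{2|s|\sqrt{|g|}}{(2+s)\,C_s}\right)^{\frac{2}{2-s}}
\ee
and increases after it.

\begin{theorem}\label{t3}
Assume \eq{mom}, \eq{b} and \eq{c}. Then for each $x>0$, as $\beta\to\infty$,
\be
\ln Z_{x\lambda}(\beta)\sim-\Lambda\, f(\min\{x,x_*\}),\qquad \ln Z(\beta)\sim-\Lambda\, f(x_*).
\label{free}
\ee
In the weighted loop ensemble without cutoff, $\max_t r(t)/\lambda\to x_*$ in probability. Moreover, \eq{T} holds.
\end{theorem}

The proof is in Appendix \ref{appC}. Theorems \ref{t2} and \ref{t3} together show that the tail \eq{T} is \emph{equivalent} to the bulk properties \eq{b} and \eq{c}. They also relate depth to energy. We have $\Lambda f(x)=\beta E+S_g(E)$ at $E=g(x\lambda)^s$, so loops that turn back at depth $R$ represent the states of energy $gR^s$.

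\section{Radial dual of Gaussian disorder: JT gravity and smooth fields}

We begin with the case in which $U$ is explicit. Let $D=1$, and let $V$ be a noise with independent increments,
\be
\la e^{-r\int_0^xV}\ra=e^{-x\Phi(r)} .
\ee
Such a noise is not a function, but \eq{dual} follows from two known identities \cite{vervaat,jeulin}. Together they state that the local time $\ell(x)$ of the bridge, as a function of $t=\int_{-\infty}^x\ell$, has the law of the excursion $r(t)$. The disorder average equals $\exp(-\int\Phi(\ell(x))dx)$, and $dx=dt/r$. Therefore
\be
U(r)=\Phi(r)/r .
\label{levy}
\ee
This is the path form of the classical reduction \cite{fl,halperin,kotani}, and we do not claim it as new. It identifies the radial coordinate in $D=1$ with the local time of the particle.

For white noise, $\la V(x)V(x')\ra=2\sigma\delta(x-x')$, we have $\Phi=-\sigma r^2$ and $U=-\sigma r$. The pressure \eq{pressure} is the constant $\sigma$, so loops are weighted by their flat area. The spectral density of $L$ is Halperin's function \cite{halperin},
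\be
N(E)=\frac{\sigma^{1/3}}{\pi^2\left[{\rm Ai}^2(-E\sigma^{-2/3})+{\rm Bi}^2(-E\sigma^{-2/3})\right]} .
\ee
Up to a constant factor, this is the flat JT density in Eq.~(4.6) of \cite{sy} with $p=\sigma$. The derivation of that density uses a conjecture on self-avoiding loops \cite{rgj}. Thus the agreement of exponents found in \cite{gnv} extends to all energies, provided the JT density is compared with $N(E)$:
\be
Z_{JT}(\beta)\big|_{p=\sigma}={\rm const}\times Z(\beta)/\beta .
\ee
The pressure is proportional to the variance $\sigma$, whereas \cite{gnv} identifies it with $\sigma^{-1}$.

For a smooth Gaussian field, Theorems \ref{t1}--\ref{t3} apply in every $D$. The tail \eq{tailG} gives $s=2/3$ and $C_s=3\pi/8$. Hence
\be
E_0(R)\sim-\left(\frac{3\pi C_0R}{4}\right)^{2/3},\qquad
\max_t r(t)\sim\frac{4\sqrt{C_0}}{3\pi}\,\beta^{3/2},
\ee
and $U(r)$ behaves on average as $-(3\pi C_0r/4)^{2/3}$.

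\section{Radial dual of Poisson disorder: Lifshitz tail via curvature}

Again $D=1$ provides an explicit example. Take point impurities of density $n$ whose strengths are exponentially distributed with mean $v$. Then $\Phi=nvr/(1+vr)$, and \eq{levy} gives $U=n/z$ with $z=r+1/v$. Consequently
\be
\int_0^\beta U\,dt=n\int_0^\beta dt\int_{z(t)}^\infty\frac{dz}{z^2}.
\ee
This is $n$ times the area on the inner side of the loop in the Poincar\'e metric $(dt^2+dz^2)/z^2$. So the density of impurities is the coupling to the $AdS_2$ area, and their inverse strength is the position of the hard wall, $z=1/v$.

Now let $D$ be arbitrary, with the impurities of Section II A. Matching \eq{tailP} and \eq{cD} to \eq{action} gives
\be
s=-\frac{2}{D+1},\qquad
g=g_D=\left[\frac{n\,\omega_D\,j^D\,\Gamma(\frac{D+1}{2})}{\sqrt\pi\;\Gamma(\frac D2)}\right]^{\frac{2}{D+1}} .
\label{gD}
\ee
For example, $g_1=n$ and $g_3=(8\pi^3n/3)^{1/2}$. By Theorem \ref{t2}, $U$ behaves on average as $g_Dr^{-2/(D+1)}$, whatever the shape of the impurities. The LT is the probability of tunnelling through this barrier. By Theorem \ref{t3},
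\be
\max_t r(t)\sim x_*\,\beta^{\xi},\qquad \ln Z(\beta)\sim-f(x_*)\,\beta^{\chi},\qquad
\xi=\frac{D+1}{D+2},\quad \chi=\frac{D}{D+2}.
\label{exps}
\ee
These exponents satisfy $\chi=2\xi-1$. At $D=1$ they take the KPZ values $2/3$ and $1/3$, with $x_*=(4n/\pi^2)^{1/3}$ and $f(x_*)=3(\pi n/2)^{2/3}$.

The potential can also be removed in favor of a metric. Since $N$ vanishes on $E\le0$, the operator $L$ is non-negative and $\varphi(r,0)>0$ for all $r>0$. Define a metric on $\mathbb R^{D+2}$ by
\be
dr^2+a(r)^2\,d\theta^2,\qquad a(r)^{D+1}=\frac{2}{\omega_D}\,\varphi(r,0)^2,
\label{metric}
\ee
where $d\theta^2$ is the metric of the unit sphere $S^{D+1}$. Here $a$ is $C^1$ and $a(r)\sim r$ at the pole. Multiplication by $\varphi(r,0)$ maps the radial Laplacian of this metric to $-L$. The area of $S^{D+1}$ is $2\pi\omega_D$, so the ball $B_R$ has volume $4\pi\K_R(0)$. Theorem \ref{t1} and \eq{b} with $y=0$ now give, for the minimal heat kernel $P_\beta$ of \eq{metric},
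\be
P_\beta(0,0)=\frac{Z(\beta)}{4\pi\beta}\quad\mbox{for all }\beta>0,\qquad
\ln{\rm Vol}\,B_R\sim\frac{2(D+1)}{D}\sqrt{g_D}\;R^{\frac{D}{D+1}} .
\ee
Thus a free particle on this manifold reproduces the disordered system exactly, and the LT appears as stretched exponential growth of volume. The exponents agree with those known for model manifolds of prescribed volume growth \cite{bcg}. A different deterministic encoding of trapping, which is not radial, is given by random walks on lamplighter groups \cite{psc}.

\section{Discussion}

We have turned the matching of exponents proposed in \cite{gnv} for $D=1$ into an identity that holds at all temperatures and in all dimensions. The two kinds of disorder give different bulks.
\begin{enumerate}
\item[(i)] Gaussian disorder gives a potential that falls to $-\infty$. It is linear for one-dimensional white noise, where the dual reproduces the flat JT density. For a smooth field it behaves on average as $-r^{2/3}$ in every $D$.
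\item[(ii)] Poisson disorder gives a slowly decaying barrier \eq{gD}, or equivalently the metric \eq{metric}. Its exponents \eq{exps} extend the KPZ pair to $D>1$.
\end{enumerate}

The result also suggests why JT gravity appeared only for $D=1$. For $U=gr^s$, the flux of the pressure is proportional to the area in the metric $r^{s-1}(dt^2+dr^2)$. Its Gaussian curvature, $\frac12(s-1)r^{-s-1}$, is constant only for $s=1$ and $s=-1$. These are the exponents of the two one-dimensional tails.

Three limits of the result should be kept in mind. First, the dual is a sum over directed loops. We have not derived it from a dilaton gravity action, and \eq{exps} concerns exponents, not the distributions of the KPZ class. Second, for $D>1$ the potential is given by the determinant \eq{det}, and we control it on average, not pointwise. Third, white noise in $D=2,3$ is not covered. Its tail, $\exp(-c|E|^{(4-D)/2})$, makes $Z(\beta)$ infinite at large $\beta$, so \eq{dual} would have to be modified.

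A natural next question is whether fluctuations between disorder samples, such as the covariance of two partition functions, admit a similar radial description.

\appendix

\section{Construction of the dual}
\label{appA}

Throughout, $E=k^2$, and $C,c$ denote positive constants.

\subsection{A common space of entire functions}

The free solution is $\varphi_0={\rm const}\,k^{-\nu}\sqrt r J_\nu(kr)$. With our normalization, $h\mapsto\int h\varphi_0\,dr$ is the unitary Hankel transform from $L^2(0,\infty)$ onto $L^2(N_0dE)$. Let $\PW_R$ be the image of $L^2(0,R)$. By the Paley-Wiener theorem for this transform \cite{griffith}, $\PW_R$ consists of the entire $F\in L^2(N_0dE)$ for which $F(k^2)$ has exponential type at most $R$ in $k$.

For any $U\in L^2_{\rm loc}[0,\infty)$ and $r\le R$, Lemma 2.2 of \cite{kst} gives
\be
|\varphi(r,E)-\varphi_0(r,E)|\le C_R\,(1+|k|)^{-\nu-3/2}\,e^{r|{\rm Im}\,k|}.
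\label{kst}
\ee
The difference therefore belongs to $\PW_r$, with a norm bounded for $r\le R$. That is,
\be
\varphi(r,E)=\varphi_0(r,E)+\int_0^rB(r,t)\varphi_0(t,E)\,dt,
\label{transm}
\ee
where $B$ is a Hilbert-Schmidt Volterra kernel. Since $1+B$ is invertible, $u\mapsto\hat u$ maps $L^2(0,R)$ onto $\PW_R$. If $\mu$ is a spectral measure, the Cauchy-Schwarz inequality yields
\be
\K_R(E)=\max_{F\in\PW_R}\frac{|F(E)|^2}{\int|F|^2d\mu}.
\label{ext}
\ee
In particular, $\mu$ determines $\varphi^2=\partial_R\K_R$, and hence $U$.

We also need a lower bound on $E_0$. Let $u$ be a normalized function in the domain of $L$, supported in $[0,R)$. Such functions form a core for the Dirichlet form on $(0,R)$. They satisfy $(u,Lu)=\int E|\hat u|^2d\mu$, $\int|\hat u|^2d\mu=1$ and $|\hat u|^2\le\K_R$. Hence, for every $E_1$,
\be
E_0(R)\ge E_1-\int_{-\infty}^{E_1}(E_1-E)\,\K_R(E)\,d\mu(E).
\label{ray}
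\ee

\subsection{Behavior of $N(E)$ at large $|E|$}

Put $\eta(k)=N(k^2)/N_0(k^2)-1$. We show that
\be
\int_1^\infty k^2\eta(k)^2dk<\infty,\qquad
\int_{-\infty}^0e^{t\sqrt{|E|}}N(E)\,dE<\infty\quad\mbox{for all }t>0.
\label{H}
\ee
The second property follows from the bound $N(E)\le Z(\beta)e^{\beta E}$. With $\beta=1/E$, the same bound shows that $\eta$ is bounded for $k\ge1$. Also $\eta\to0$ at infinity, by Karamata's theorem, because $(4\pi\beta)^\nu Z(\beta)\to1$ as $\beta\to0$.

Let $V_M$ be $V$ truncated at the levels $\pm M$, and let $N_M$ be its integrated density of states. Since $N$ decreases when the potential increases,
\be
N_0(E-M)\le N_M(E)\le N_0(E+M).
\ee
For the same reason, $N$ and $N_M$ both lie between the integrated densities of $\max(V,V_M)$ and $\min(V,V_M)$. These two potentials differ by $(|V|-M)_+$ and are bounded in modulus by $|V|$. Applying \eq{Z} to them, and then the Cauchy-Schwarz and Jensen inequalities, we get for $\beta\le1$
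\be
\int|N-N_M|\,e^{-\beta E}dE\le(4\pi\beta)^{-\nu}\la e^{2|V(0)|}\ra^{1/2}\la(|V(0)|-M)_+^2\ra^{1/2}
\le C\beta^{-\nu}e^{-M}.
\ee
Take $\beta=1/Y$ and $M=\ln Y$, with $Y$ large. On $[Y,2Y]$ the ratio $(N-N_M)/N_0$ is bounded, and its modulus has integral at most $C/Y$. Moreover, $|N_M/N_0-1|\le CM/Y$ there. Thus $\int_Y^{2Y}\eta^2dE\le CY^{-1}\ln^2Y$. Multiplying by $\sqrt Y$ and summing over dyadic $Y$ proves \eq{H}.

\subsection{Gel'fand-Levitan equation}

This step applies to any locally bounded density $N\ge0$ that satisfies \eq{H}. Note that \eq{H} implies $\eta\in L^1(1,\infty)$.

The energies $E\le1$ contribute a $C^1$ kernel to $\Omega$. The remaining part is
\be
\Omega_>(r,t)=\int_1^\infty {\cal J}(kr){\cal J}(kt)\,\eta(k)\,dk,\qquad {\cal J}(x)=\sqrt x\,J_\nu(x).
\ee
For $\nu\ge\frac12$, both ${\cal J}$ and ${\cal J}'$ are bounded, and $({\cal J}^2)'(x)=\frac2\pi\cos(2x-\pi\nu)+O((1+x)^{-1})$. Therefore
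\be
\sup|\Omega_>|\le C\|\eta\|_1,\qquad
\sup_r\|\partial_r\Omega_>(r,\cdot)\|_2\le C\|k\eta\|_2,\qquad
\Big\|\frac{d}{dr}\Omega_>(r,r)\Big\|_2\le C\|k\eta\|_2 .
\label{bounds}
\ee
The second bound uses the unitarity of the Hankel transform. The third uses Plancherel's theorem for the cosine term, and Hilbert's inequality for the kernel $(1+kr)^{-1}$.

On $L^2(0,R)$ the operator $\Omega$ is trace class, being an absolutely convergent integral of rank-one operators. For $h\ne0$ with Hankel transform $F$, we have $(h,(1+\Omega)h)=\int|F|^2N\,dE>0$. So $1+\Omega$ has a bounded inverse, and the equation
\be
B(r,t)+\Omega(r,t)+\int_0^rB(r,t')\,\Omega(t',t)\,dt'=0,\qquad 0\le t\le r,
\label{GL}
\ee
has a unique continuous solution. It obeys $B(r,r)=-\partial_r\ln\det(1+\Omega)|_{L^2(0,r)}$ and $B(0,0)=0$. Equation \eq{GL} says that $(1+B)(1+\Omega)-1$ is upper triangular. By symmetry it follows that
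\be
(1+B)(1+\Omega)(1+B^*)=1.
\label{fact}
\ee

Suppose first that $N-N_0$ has compact support. Then $\Omega$ is $(rt)^{\nu+1/2}$ times a smooth function of $r^2$ and $t^2$. Also $(L_0^{(r)}-L_0^{(t)})\Omega=0$, where $L_0$ is the free operator. Put $U=2\frac{d}{dr}B(r,r)$, apply $L_0^{(r)}+U(r)-L_0^{(t)}$ to \eq{GL}, and integrate by parts. The boundary terms at $t'=0$ vanish, and $(L_0^{(r)}+U(r)-L_0^{(t)})B$ solves the homogeneous equation, so it is zero. It follows that \eq{transm} is the regular solution for $U$. This is the classical computation of \cite{gl,cs}. Differentiating \eq{GL} also gives
\be
\frac{U(r)}{2}=-\frac{d}{dr}\Omega(r,r)-2\int_0^rB(r,t)\,\partial_r\Omega(r,t)\,dt+B(r,r)^2 .
\label{Uform}
\ee

In the general case, replace $N$ by $N_0$ outside $[-m,m]$ and let $m\to\infty$. By \eq{H} and \eq{bounds}, the kernels $\Omega$ converge uniformly on $[0,R]^2$. The inverses of $1+\Omega$ on $L^2(0,r)$, $r\le R$, are then uniformly bounded, and the kernels $B$ converge uniformly. By \eq{bounds} and \eq{Uform}, the potentials converge in $L^2(0,R)$, and so their regular solutions converge.

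The limit is a potential $U\in L^2_{\rm loc}[0,\infty)$ that satisfies \eq{det} and \eq{transm}. Equation \eq{fact} says precisely that $\mu=N\,dE$ is its spectral measure. For later use, we record that
\be
\ln\det(1+\Omega)\big|_{L^2(0,R)}=-\frac12\int_0^R(R-r)\,U(r)\,dr .
\label{tau}
\ee

\subsection{Equality of partition functions}

Let $\mu_R$ have mass $1/\K_R(E_i)$ at each Dirichlet eigenvalue $E_i$ of $L$ on $(0,R)$. By Parseval's identity, $\mu_R$ and $\mu$ define the same norm on $\PW_R$.

The potential $U(|X|)$ is locally in the Kato class of $\mathbb R^{D+2}$. Indeed, the average of $|X-X'|^{-D}$ over the sphere $|X'|=r$ is at most $r^{-D}$, and $rU(r)$ is locally integrable. The Feynman-Kac formula in the ball of radius $R$ therefore applies \cite{simon}. Only radial eigenfunctions contribute at the origin, and we obtain
\be
Z_R(\beta)=\beta\int e^{-\beta E}d\mu_R(E).
\label{FK}
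\ee
By monotone convergence, \eq{dual} will follow once we show that this integral tends to $\int e^{-\beta E}d\mu$.

We first check that $E_0(R)\ge-\eps R^2$ for each $\eps>0$ and all large $R$. Since $\eta\to0$, there is an $e>0$ with $N(E)\ge\frac12N_0(E-e)$ for all $E$. Now $N_0(E-e)$ is the spectral density of the constant potential $e$. Hence \eq{ext} gives $\K_R(E)\le CR^{D+2}e^{2R\sqrt{e-E}}$ for $E<0$. Insert this into \eq{ray} with $E_1=-\eps R^2/2$, and use $N(E)\le Z(t)e^{tE}$ with $t$ large. The integral in \eq{ray} then tends to zero, which proves the claim.

Next write
\be
G(E)\equiv e^{-\beta E/2}=\int\frac{e^{-t^2/2\beta}}{\sqrt{2\pi\beta}}\cos(kt)\,dt=G_R(E)+T_R(E).
\ee
Here $G_R$ is defined by inserting $\zeta(t/R)$ in the integral, where $0\le\zeta\le1$ is smooth, even, equal to 1 on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Then $G_R\in\PW_R$, so
\be
\big|\,\|G\|_{\mu_R}-\|G\|_{\mu}\big|\le\|T_R\|_{\mu_R}+\|T_R\|_{\mu}.
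\label{tri}
\ee
The function $F=[(k-\sin k)/k^3]^{D+1}$ belongs to $\PW_{D+1}$ and is at least $c(1+E_+)^{-D-1}$ for real $E$. If $\eps$ is small, depending on $\beta$, then
\be
|T_R(E)|\le Ce^{-cR^2}F(E)\qquad\mbox{for } E\ge-\eps R^2 .
\ee
For $E\ge0$ this follows by integration by parts, and for $E<0$ from the Gaussian decay of the integrand. This range contains the support of $\mu_R$, and $\|F\|_{\mu_R}=\|F\|_\mu$. So the first term on the right of \eq{tri} tends to zero. The second tends to zero by dominated convergence, since $0\le T_R\le G$ for $E<0$. This proves \eq{dual}.

\subsection{Uniqueness}

Let $\tilde U\in L^2_{\rm loc}[0,\infty)$ also satisfy \eq{dual}. By \eq{FK}, the Laplace transforms of its measures $\tilde\mu_R$ increase to that of $\mu$. Hence $\tilde\mu_R\to\mu$ vaguely, and $\tilde\mu_R((-\infty,E])\le e^{\beta E}Z(\beta)/\beta$ for all $\beta>0$.

Let $F$ be the Hankel transform of a function in $C_c^\infty(0,R')$. It decays rapidly as $E\to+\infty$ and grows at most as $e^{R'\sqrt{|E|}}$ as $E\to-\infty$. The last bound then gives $\int|F|^2d\tilde\mu_R\to\int|F|^2d\mu$. The left side does not depend on $R$ for $R\ge R'$, and such $F$ are dense in $\PW_{R'}$. So $\mu$ is a spectral measure for $\tilde U$, and \eq{ext} gives $\tilde U=U$. Theorem \ref{t1} is proved.

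\section{Comparison with power-law potentials}
\label{appB}

\subsection{Reference potentials}

Let $U_b(r)=b\max(1,r)^s$, where $b$ has the sign of $g$. Denote its function $\K_R$ by $\K^b_R$. We need three facts of WKB type (compare \cite{kls}), and derive them in the required form.
\begin{enumerate}
\item[(W1)] For $E\le1$ and $R\ge2$, $\ \ln\K_R^b(E)=A_b(R,E)+O(\ln R+\sqrt{|E|})$.
\item[(W2)] If $E_2$ lies above the edge, then $\K_R^b(E)\le CR(1+|E|)^{-\nu-1/2}$ for $E\ge E_2$ and $R\ge1$.
\item[(W3)] The spectral measure has a density $N_b$, supported above the edge, where it is continuous and positive. It satisfies $\ln N_b\sim-S_b$ at the edge, and $N_b/N_0=1+O(1/E)$ as $E\to+\infty$.
\end{enumerate}
The total potential $W=U_b+(D^2-1)/4r^2$ is non-increasing. Let $r_E$ be the turning point, with $r_E=\infty$ if there is none. For $r>r_E$ put $q=\sqrt{E-W}$. Since $q$ is non-decreasing, $\varphi^2+\varphi'^2/q^2$ is non-increasing. Starting this bound at a fixed radius, and using \eq{kst} and its analogue for $\varphi'$ \cite{kst} up to that radius, proves (W2). It also proves (W1) for $W(2)<E\le1$.

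Now let $E\le W(2)$. On $(0,r_E)$ put $Q=W-E\ge0$ and $w=\varphi'/\varphi$. There $\varphi$ is positive and convex, so $w\ge1/r$. The quantity $\varphi'^2-Q\varphi^2$ is non-negative at $r=0^+$ and has derivative $-Q'\varphi^2\ge0$. Hence $w\ge\sqrt Q$ and $w'=Q-w^2\le0$, and
\be
0\le w-\sqrt Q=\frac{-w'}{w+\sqrt Q}\le-\frac{w'}{w}.
\ee
On $(0,1]$ the solution is a Bessel function, so $|\ln\varphi(1)|$ and $w(1)$ are $O(1+\sqrt{|E|})$. The centrifugal term changes $\int_1^r\sqrt Q$ by $O(\ln r)$. Integration thus gives
\be
2\ln\varphi(r,E)=A_b(r,E)+O(\ln 2r+\sqrt{|E|}),\qquad 1\le r\le r_E .
\label{wkb}
\ee
Beyond $r_E$, the function $\varphi$ is concave up to its first maximum, and the later maxima of $|\varphi|$ are no larger. Therefore
\be
|\varphi(r,E)|\le\varphi(r_E,E)\,(1+w(1)\,r),\qquad r\ge r_E .
\label{beyond}
\ee
These two estimates give the upper bound in (W1). The lower bound follows from \eq{wkb} and $\K_R^b\ge\varphi(\min(R,r_E)-1,E)^2$.

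For (W3), write $\varphi=\sqrt{I/q}\,\sin\vartheta$ and $\varphi'=\sqrt{Iq}\,\cos\vartheta$. Then
\be
(\ln I)'=-\frac{q'}{q}\cos2\vartheta,\qquad \vartheta'=q+\frac{q'}{2q}\sin2\vartheta .
\ee
One integration by parts gives, for $r\ge1$ and $r>r_E$,
\be
\left|\ln\frac{I(\infty)}{I(r)}\right|\le C\sup_{t> r}\frac{|W'|}{q^3}+C\int_r^\infty\left(\frac{|W''|}{q^3}+\frac{W'^2}{q^5}\right)dt .
\label{lg}
\ee
For such potentials the spectrum above the edge is absolutely continuous, with $N_b(E)=1/(\pi I(\infty))$; see Chapter V of \cite{titchmarsh}. Continuity and positivity follow from \eq{lg}. For type P there is no spectrum below 0, since $W>0$, and no eigenvalue at 0, since $\varphi(r,0)$ grows.

As $E\to+\infty$, the right side of \eq{lg} at $r=1$ is $O(1/E)$. The same formula for the constant potential $b$ shows that $1/(\pi I(1))=N_0(E-b)(1+O(1/E))$. This gives $N_b/N_0=1+O(1/E)$.

As $E$ tends to the edge, $r_E\asymp|E|^{1/s}\to\infty$, and the right side of \eq{lg} at $r=2r_E$ is $O(r_E^{-1-s/2})$. The quantity $qI=\varphi'^2+q^2\varphi^2$ has derivative $(q^2)'\varphi^2\ge0$. So at $2r_E$ it lies between $\varphi'(r_E)^2$ and $\varphi'(r_E)^2+q^2\max_{[r_E,2r_E]}\varphi^2$. Here $q(2r_E)\asymp\sqrt{|E|}$ and $1/r_E\le w(r_E)\le w(1)$. With \eq{wkb} and \eq{beyond}, we find
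\be
\ln I(\infty)=S_b(E)+O(\ln r_E+\sqrt{|E|})\sim S_b(E).
\ee
This completes (W3).

\subsection{Tunnelling action: Proof of \eq{b}}

Fix $b_-<g<b_+$, all of the same sign. The action $S_b$ increases with $b$. By \eq{T} and (W3),
\be
N_{b_+}\le N\le N_{b_-}\qquad\mbox{near the edge}.
\label{edge}
\ee
The three functions are comparable at $+\infty$. On compact sets above the edge they are bounded and bounded away from zero; for $N$ this follows from its monotonicity. Thus $C^{-1}N_{b_+}\le N\le CN_{b_-}$ everywhere, and \eq{ext} gives
\be
C^{-1}\K_R^{b_-}(E)\le\K_R(E)\le C\,\K_R^{b_+}(E)\qquad\mbox{for all $R$ and $E$}.
\label{sand}
\ee
Use (W1) and the scaling $A_b(R,yR^s)=R^{1+s/2}A_b(1,y)$. Letting $R\to\infty$ and then $b_\pm\to g$ proves \eq{b}.

\subsection{Potential: Proof of \eq{a}}

By (W3), the density $N_b$ satisfies \eq{H}. Since a spectral measure determines the potential, the construction of Appendix \ref{appA} applied to $N_b$ returns $U_b$. So \eq{tau} holds for $U_b$, with its kernel $\Omega_b$.

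The function $\ln\det$ is concave on positive operators. By \eq{fact}, $(\varphi_0,(1+\Omega_b)^{-1}\varphi_0)=\K_R^b$ on $L^2(0,R)$. Therefore
\be
\ln\det(1+\Omega)-\ln\det(1+\Omega_b)\le{\rm Tr}\,(1+\Omega_b)^{-1}(\Omega-\Omega_b)=\int\K_R^b\,(N-N_b)\,dE .
\ee
Take $b=b_-$. Near the edge the integrand is non-positive, by \eq{edge}. The rest of the integral is at most $CR$, by (W2), (W3) and $\eta\in L^1$.

Exchanging the two densities bounds the opposite difference by $\int\K_R(N_b-N)dE$. For $b=b_+$ this is again at most $CR$, now using \eq{sand} as well. With \eq{tau}, we obtain
\be
\int_0^R(R-r)U_{b_-}dr-CR\le\int_0^R(R-r)U\,dr\le\int_0^R(R-r)U_{b_+}dr+CR .
\ee
For $s\ge-1$, the outer integrals grow faster than $R$. Letting $b_\pm\to g$ proves \eq{a}.

\subsection{Ground state: Proof of \eq{c}}

For the lower bound, fix $b<g$ of the same sign, and put $E_1=bR^s$. For $y\le b$ above the edge, the turning point of $gr^s$ at energy $y$ exceeds 1. So the ratio $A_g(1,y)/S_g(y)$ is less than 1. It tends to 0 at the edge, and hence its supremum is less than 1.

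Choose $b_+$ close to $g$. Then \eq{T}, \eq{sand} and (W1) give $\K_R(E)N(E)\le e^{-cS_g(E)}$ for all $E\le E_1$ above the edge and all large $R$. The integral in \eq{ray} is therefore $O(e^{-cR^{1+s/2}})$. This gives $\liminf R^{-s}E_0(R)\ge g$.

For the upper bound we use the elementary half of the weighted Hardy criterion \cite{muck}. Let $R_1<R_2$ and $E<E_0(R_2)$, so that $\varphi>0$ on $(0,R_2]$. Take the trial function $u=\varphi\psi$, with $\psi=1$ on $(0,R_1)$ and $\psi(r)=\int_r^{R_2}\varphi^{-2}/\int_{R_1}^{R_2}\varphi^{-2}$ on $(R_1,R_2)$. Then $(u,(L-E)u)=\int\varphi^2\psi'^2=1/\int_{R_1}^{R_2}\varphi^{-2}$. Hence
\be
\K_{R_1}(E)\int_{R_1}^{R_2}\frac{dr}{\varphi(r,E)^2}\le\frac{1}{E_0(R_2)-E}.
\label{hardy}
\ee
By the Cauchy-Schwarz inequality, this implies
\be
\K_{R_2}(E)\ge\K_{R_1}(E)\left[1+(R_2-R_1)^2(E_0(R_2)-E)\right].
\ee
Since $E_0$ decreases with the cutoff, $\K_r(E)$ at least doubles over each step of length $(E_0(R)-E)^{-1/2}$ within $(0,R)$.

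Suppose that $E_0(R)\ge b'R^s$ along a sequence $R\to\infty$, where $g<b<b'$ have the same sign. Take $E=bR^s$. The turning point of $gr^s$ is then $x_0R$ with $x_0<1$. The doubling gives $\ln\K_R(E)-\ln\K_{x_0R}(E)\ge cR^{1+s/2}$. But by \eq{b}, both logarithms equal $S_g(E)+o(R^{1+s/2})$. This contradiction proves \eq{c} and completes Theorem \ref{t2}.

\section{Loops at finite cutoff}
\label{appC}

Only \eq{b} and \eq{c} are assumed here, besides Theorem \ref{t1}. Put $z_R=Z_R/\beta$. Note that $\Lambda=\beta\lambda^s=\lambda^{1+s/2}$ and $A_g(1,g)=C_s\sqrt{|g|}$.

\subsection{Lower bound}

Keeping only the ground state in \eq{FK} gives $z_R\ge e^{-\beta E_0(R)}/\K_R(E_0(R))$. For $R=x\lambda$, Eqs.~\eq{b} and \eq{c} turn this into $\ln z_R\ge-\Lambda[f(x)+o(1)]$. Since $z_R$ increases with $R$, we obtain the lower bounds in \eq{free}.

\subsection{Loops of a given depth}

Let $R_1<R_2$ and $E<E_0(R_2)$. The Dirichlet Green function on $(0,R)$ is $\varphi(r)\varphi(r')\int_{\max(r,r')}^R\varphi^{-2}$. Subtract the Green functions for the two cutoffs and let $r,r'\to0$. This gives
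\be
\int_0^\infty e^{\beta E}\,[z_{R_2}(\beta)-z_{R_1}(\beta)]\,d\beta=\int_{R_1}^{R_2}\frac{dr}{\varphi(r,E)^2}.
\label{green}
\ee
As a function of $E$, $\varphi(r,E)$ is entire of order $\frac12$. Its zeros are the Dirichlet eigenvalues $E_i(r)$. By Hadamard's theorem, for $\tau\le0$,
\be
\frac{\varphi(r,E)^2}{\varphi(r,E+\tau)^2}=\prod_i\left(1-\frac{\tau}{E_i(r)-E}\right)^{-2}.
\ee
The product is the moment generating function of a sum of independent exponential variables with rates $E_i(r)-E$. The density of this sum is at most the smallest rate, and $E_0(r)-E\le E_0(R_1)-E$ for $r\ge R_1$. Inverting the Laplace transform \eq{green} and using \eq{hardy}, we find
\be
z_{R_2}(\beta)-z_{R_1}(\beta)\le\frac{E_0(R_1)-E}{E_0(R_2)-E}\;\frac{e^{-\beta E}}{\K_{R_1}(E)} .
\label{shell}
\ee

\subsection{Summation over depths}

Apply \eq{shell} with $R_i=x_i\lambda$ and $E=bR_2^s$, where $b<g$ has the sign of $g$. By \eq{c}, the first factor stays bounded. There are three ranges of depth.

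\emph{Intermediate depths.} Let $x_1$ lie in a compact subset of $(0,\infty)$, and fix $\eps>0$. If $x_2/x_1$ is close to 1 and $b$ is close to $g$, then \eq{b} bounds \eq{shell} by $e^{-\Lambda(f(x_1)-\eps)}$ for large $\beta$. Finitely many such shells cover the compact set.

\emph{Large depths.} Take $R_2=2R_1$ with $b$ fixed. By \eq{b}, $\ln\K_{R_1}(E)\ge cR_1^{1+s/2}$, while $\beta|E|\le Cx_1^{s/2-1}R_1^{1+s/2}$. Since $s<2$, the second quantity is negligible for large $x_1$. Summing over dyadic shells, all depths above $x_1\lambda$ contribute at most $\exp(-c\Lambda x_1^{1+s/2})$.

\emph{Small depths.} Equation \eq{FK} gives $z_{x\lambda}(\beta)\le e^{-(\beta-1)E_0(x\lambda)}Z(1)=e^{-\Lambda(gx^s+o(1))}$. For small $x$, the rate $gx^s$ exceeds $f(x')$ at any given $x'\le x_*$.

Together these estimates give the upper bounds in \eq{free}. They also show that the loops with $|\max_t r(t)/\lambda-x_*|>\delta$ carry a fraction at most $e^{-c\Lambda}$ of the total weight, with $c$ depending on $\delta$. This proves the convergence of the depth.

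Finally, $\Lambda f(x_*)=\min_E[\beta E+S_g(E)]$. The exponential Tauberian theorems of de Bruijn (type P) and Kasahara (type G) state that, for a power function $S_g$, the relation $\ln\int e^{-\beta E}dN\sim-\min_E[\beta E+S_g(E)]$ is equivalent to $\ln N\sim-S_g$ at the edge; see Section 4.12 of \cite{bgt}. For type P, the required support condition $N=0$ on $E\le0$ holds because $Z(\beta)\to0$. Thus \eq{free} implies \eq{T}, and Theorem \ref{t3} is proved.

\end{document}
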